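\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Triangular solution to the relativistic three-body problem
at the second post-Newtonian order for general masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extending the first post-Newtonian result of Yamada and Asada
[Phys. Rev. D {\bf 86}, 124029 (2012)], we obtain Lagrange's triangular
solution at the second post-Newtonian (2PN) order for three arbitrary
masses. This is the last order before radiation reaction sets in.
We prove that the solution exists and is locally unique for small angular
velocity, uniformly in the mass ratios.
The side lengths and the center of rotation are given in closed form in
Arnowitt-Deser-Misner coordinates, together with the gauge-invariant
energy and angular momentum.
For all masses, the 2PN terms reduce the size of the triangle further at
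fixed angular velocity. For unequal masses, they also increase its
departure from the equilateral shape.
\end{abstract}

\maketitle

\section{Introduction}

Few exact solutions of the Newtonian three-body problem are known.
The best known is that of Lagrange, in which three arbitrary masses occupy
the vertices of a rotating equilateral triangle.
When one mass vanishes it gives the points $L_4$ and $L_5$, around which
the Trojan asteroids librate.

The same configuration has been considered for black hole binaries with a
trapped companion \cite{SM,Schnittman} and as a source of gravitational
waves \cite{Asada,DV}. Relativistic corrections matter in such systems.
At the first post-Newtonian (1PN) order, Krefetz located $L_4$ and $L_5$
for a test mass \cite{Krefetz}, and Ichita et al. showed that three finite
masses can form an equilateral triangle only if they are equal \cite{IYA}.
Yamada and Asada then found the 1PN triangle for general masses, and they
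suggested an extension to higher orders \cite{YA}.

Later work has treated the linear stability of the 1PN triangle
\cite{YTA,YT}, the effect of radiation reaction on Lagrange's orbit
\cite{YA16}, and circular and elliptic motion in the parametrized
post-Newtonian formalism \cite{NA1,NA2}.
In these studies the conservative dynamics is kept at most to the 1PN order.
At the second post-Newtonian (2PN) order, the three-body Hamiltonian
\cite{Schafer} has been integrated numerically \cite{LN,GB}, and the
potential of a test particle corotating with a binary has been used to
study Roche lobes \cite{RPL}.
To our knowledge, the 2PN triangular solution for finite masses has not
been obtained.

We derive it here. The main results are Eqs. (\ref{sides}) and (\ref{eta})
for the side lengths, Eq. (\ref{center}) for the center of rotation, and
Eqs. (\ref{E}) and (\ref{J}) for the energy and angular momentum.
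The only input to the derivation is the published Hamiltonian.

We consider nonspinning point masses moving in a plane, and we set $G=c=1$.

\section{Newtonian equilateral triangular solution}

Let $M_I$, $\bs r_I$ and $\bs p_I$ $(I=1,2,3)$ be the masses, positions and
momenta. With $M=\sum_I M_I$ and $\nu_I=M_I/M$, we define
\begin{equation}
V=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1,\qquad W=\nu_1\nu_2\nu_3,\qquad
\av{A}=\sum_I\nu_IA_I .
\end{equation}
For a given angular velocity $\omega>0$, we introduce the scaled variables
\begin{equation}
x=(M\omega)^{2/3},\qquad \bs y_I=\frac{x}{M}\bs r_I,\qquad
\bs u_I=\frac{\bs p_I}{M_I\sqrt x},
\end{equation}
and put $\bs y_{IJ}=\bs y_I-\bs y_J$, $\ell_{IJ}=|\bs y_{IJ}|$,
$\bs n_{IJ}=\bs y_{IJ}/\ell_{IJ}$ and
$\phi_I=\sum_{J\ne I}\nu_J/\ell_{IJ}$.
The letters $I,J,K$ always denote distinct bodies.
A quantity belonging to the pair $IJ$ is also labeled by the remaining
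index, as in $\ell_K=\ell_{IJ}$ and $\mu_K=\nu_I\nu_J$.

The angular momentum $\mathcal J$ generates rotations. Hence a state rotates
rigidly about the origin with angular velocity $\omega$ if and only if it is
a critical point of
\begin{equation}
F=\frac{H-\omega\mathcal J}{Mx},
\end{equation}
where $H$ is the Hamiltonian. This is the standard characterization of
relative equilibria \cite{Marsden}.

The Newtonian Hamiltonian is $Mxh_0$ with $h_0=\frac12\av{u^2-\phi}$.
Let $\bs X=\av{\bs y}$ and $\bs w_I=\bs u_I-\hat{\bs z}\times\bs y_I$, where
$\hat{\bs z}$ is the unit normal to the plane.
Lagrange's identity $\av{y^2}=X^2+\sum_K\mu_K\ell_K^2$ gives
\begin{equation}
F_{\rm N}=\frac12\av{w^2}-\frac12X^2+f_0,\qquad
f_0=-\sum_K\mu_K\left(\frac{\ell_K^2}{2}+\frac1{\ell_K}\right).
\label{FN}
\end{equation}
The noncollinear critical points are $\bs w_I=0$, $\bs X=0$, $\ell_K=1$.
This is Lagrange's solution, with side length $M/x$.

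\section{First post-Newtonian triangular solution}

In Arnowitt-Deser-Misner (ADM) coordinates, the Hamiltonian through the 2PN
order is $H=Mx(h_0+xh_1+x^2h_2)$, so that
\begin{equation}
F=F_{\rm N}+xh_1+x^2h_2 .
\label{F}
\end{equation}
All remainders below refer to this conservative system. The 1PN term is
\begin{equation}
h_1=-\frac18\av{u^4}+\frac12\av{\phi^2}
-\frac14\sum_I\sum_{J\ne I}\frac{\nu_I\nu_J}{\ell_{IJ}}
\left[6u_I^2-7\bs u_I\cdot\bs u_J
-(\bs n_{IJ}\cdot\bs u_I)(\bs n_{IJ}\cdot\bs u_J)\right].
\end{equation}
It generates the Einstein-Infeld-Hoffmann equations in the coordinates of
Ref. \cite{YA}. The term $h_2$ is written out in the next section.

For the existence of the solution, we need only three properties of $h_1$
and $h_2$.
(a) They are polynomial in the $\nu_I$ and analytic in the other variables
away from collisions.
(b) Every term that involves body $I$ contains the factor $\nu_I$.
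(c) They are invariant under rotations, reflections, time reversal and
relabeling of the bodies.

First, we fix a nearly equilateral triangle and solve
\begin{equation}
\frac1{\nu_I}\frac{\partial F}{\partial\bs w_I}=0,\qquad \nabla F=0,
\label{step1}
\end{equation}
where $\nabla=\partial/\partial\bs X$ at fixed $\bs y_{IJ}$ and $\bs w_I$.
By (a) and (b), these equations are analytic near the closed simplex
$\nu_I\ge0$, $\sum_I\nu_I=1$. At $x=0$ they read $\bs w_I=0$ and $-\bs X=0$.
The implicit function theorem therefore gives a unique small solution, which
is analytic in the $\bs y_{IJ}$, the masses and $x$.
Let $f$ be the value of $F$ on this solution. By (c), $f$ depends on the
triangle only through its side lengths.

Next, suppose that $\nu_1=0$. Then body 1 drops out of $F$ and of the
equations for $\bs w_2$, $\bs w_3$ and $\bs X$, so that $f$ does not depend
on $\ell_3=\ell_{12}$. The same holds for $\nu_2=0$.
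Thus $\partial f/\partial\ell_3$ is divisible by $\mu_3$, and similarly for
the other sides. The remaining conditions
\begin{equation}
\frac1{\mu_K}\frac{\partial f}{\partial\ell_K}
=\frac1{\ell_K^2}-\ell_K+{\rm O}(x)=0
\label{step2}
\end{equation}
are therefore also analytic near the closed simplex. Their Jacobian at
$x=0$, $\ell_K=1$ is $-3$ times the unit matrix, and the implicit function
theorem applies again.

Since the simplex is compact, we reach the following conclusion.
{\it There is an $x_0>0$, independent of the masses, such that a rigidly
rotating triangular solution exists for $0<x<x_0$. For each orientation of
the triangle it is, up to rotation, the only one near Lagrange's solution.
In the scaled variables it is analytic in $x$ and in the mass ratios,
including the limits in which one or two masses vanish.}
By (c), the two orientations have the same side lengths. We may thus write
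\begin{equation}
r_{IJ}=\frac Mx\ell_K,\qquad \ell_K=1+\xi_Kx+\eta_Kx^2+{\rm O}(x^3),
\label{sides}
\end{equation}
with a remainder that is uniform in the masses.

To find the coefficients, we define at $\bs w_I=0$
\begin{equation}
P=h_1,\qquad
\bs\delta_I=\frac1{\nu_I}\frac{\partial h_1}{\partial\bs u_I},\qquad
Q=h_2-\frac12\av{\delta^2}.
\label{PQ}
\end{equation}
The first of Eqs. (\ref{step1}) gives $\bs w_I=-x\bs\delta_I+{\rm O}(x^2)$,
and $F$ becomes $f_0-X^2/2+xP+x^2Q+{\rm O}(x^3)$. The second then gives
\begin{align}
\bs X&=x\nabla P+x^2\nabla Q+{\rm O}(x^3),\label{Xeq}\\
f&=f_0+xP+x^2\left(Q+\tfrac12C^2\right)+{\rm O}(x^3).\label{f}
\end{align}
In Eq. (\ref{f}), $P$, $Q$ and $\bs C\equiv\nabla P$ are taken at $\bs X=0$.

For $\bs w_I=0$, we have $u_I^2=q_I\equiv y_I^2$ and
$\bs u_I\cdot\bs u_J=g_K\equiv\bs y_I\cdot\bs y_J$. Moreover
$\bs n_{IJ}\cdot\bs u_I=\bs n_{IJ}\cdot\bs u_J$, and the square $d_K$ of this
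quantity is the squared distance from the origin to the line $IJ$.
These variables satisfy
\begin{equation}
q_I+q_J=2g_K+\ell_K^2,\qquad q_Iq_J=g_K^2+\ell_K^2d_K .
\label{ident}
\end{equation}
It follows that
\begin{equation}
P=-\frac18\av{q^2}+\frac14\av{q\phi}+\frac12\av{\phi^2}
+\sum_K\mu_K\left(\frac{d_K}{2\ell_K}-\frac74\ell_K\right).
\label{P}
\end{equation}
At $\bs X=0$, with $\Lambda$ equal to four times the squared area of the
triangle,
\begin{equation}
q_I=\sum_{J\ne I}\nu_J\ell_{IJ}^2-\av q,\qquad
\av q=\sum_K\mu_K\ell_K^2,\qquad d_K=\frac{\nu_K^2\Lambda}{\ell_K^2}.
\label{geom}
\end{equation}
Hence $\Gamma\equiv\mu_3^{-1}\partial P/\partial\ell_3$ is
\begin{align}
\Gamma={}&\frac{\ell_3}2\left(\phi_1+\phi_2-q_1-q_2+\av{q-\phi}\right)
-\frac{q_1+q_2+4\phi_1+4\phi_2}{4\ell_3^2}-\frac74\notag\\
&+\frac{\nu_3}2\left[\ell_3(\ell_1^2+\ell_2^2-\ell_3^2)
\sum_K\frac{\nu_K}{\ell_K^3}-\frac{3\nu_3\Lambda}{\ell_3^4}\right].
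\label{Gamma}
\end{align}

On the Newtonian solution, $\Lambda=3/4$ and
\begin{equation}
\phi_I=1-\nu_I,\qquad q_I=\phi_I-V,\qquad g_K=\tfrac12\nu_K-V,\qquad
d_K=\tfrac34\nu_K^2 .
\label{values}
\end{equation}
Equation (\ref{step2}) at order $x$ is $3\xi_3=\Gamma$, which gives
\begin{equation}
\xi_K=-1+\frac V3-\frac{\nu_K}4-\frac{3\nu_K^2}8 .
\label{xi}
\end{equation}
This is the solution of Yamada and Asada \cite{YA}, expressed at fixed
$\omega$.

We shall need one more consequence of Eq. (\ref{P}).
Let $\bs a_K$ be the altitude vector from body $K$ to the opposite side.
At $\bs X=0$ we have $\nabla d_K=2\nu_K\bs a_K$.
Also $\sum_K\ell_K^2\bs a_K=0$, because the outward unit normals of a
triangle, weighted by the side lengths, add up to zero. Therefore
\begin{equation}
\bs C=\frac12\av{(\phi-q)\bs y}
+W\sum_K\left(\frac1{\ell_K}-\ell_K^2\right)\bs a_K .
\label{C}
\end{equation}
By Eq. (\ref{values}), $\bs C$ vanishes for the equilateral triangle with
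$\ell_K=1$. This agrees with the observation of Ref. \cite{IYA} that its
center of mass has no 1PN shift. Consequently, the term $C^2/2$ in
Eq. (\ref{f}) has a double zero there and does not affect $\eta_K$.

\section{Second post-Newtonian triangular solution for three finite masses}

The 2PN three-body Hamiltonian is due to Sch\"afer \cite{Schafer}, with
corrections in Refs. \cite{LN,GB}. We use the version of Heinze, Sch\"afer and
Br\"ugmann \cite{HSB}, which removes a misprinted mass factor from
Refs. \cite{LN,GB}. In our variables it reads
\begin{align}
h_2={}&\frac1{16}\av{u^6}
+\frac1{16}\sum_I\sum_{J\ne I}\frac{\nu_I\nu_J}{\ell_{IJ}}
\Bigl[10u_I^4-11u_I^2u_J^2-2(\bs u_I\cdot\bs u_J)^2
+10u_I^2(\bs n_{IJ}\cdot\bs u_J)^2\notag\\
&\qquad-12(\bs u_I\cdot\bs u_J)(\bs n_{IJ}\cdot\bs u_I)(\bs n_{IJ}\cdot\bs u_J)
-3(\bs n_{IJ}\cdot\bs u_I)^2(\bs n_{IJ}\cdot\bs u_J)^2\Bigr]\notag\\
&+\frac14\sum_I\sum_{J\ne I}\frac{\nu_I^2\nu_J}{\ell_{IJ}^2}|\bs u_I-\bs u_J|^2
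+h_{\rm A}+h_{\rm B}+h_{\rm T}+h_{\rm S},
\label{h2}
\end{align}
where
\begin{align}
h_{\rm A}={}&\frac18\sum_I\sum_{J,L\ne I}
\frac{\nu_I\nu_J\nu_L}{\ell_{IJ}\ell_{IL}}
\Bigl[18u_I^2+14u_J^2-2(\bs n_{IJ}\cdot\bs u_J)^2-50\bs u_I\cdot\bs u_J\notag\\
&\qquad+17\bs u_J\cdot\bs u_L
-14(\bs n_{IJ}\cdot\bs u_I)(\bs n_{IJ}\cdot\bs u_J)
+14(\bs n_{IJ}\cdot\bs u_J)(\bs n_{IJ}\cdot\bs u_L)\notag\\
&\qquad+(\bs n_{IJ}\cdot\bs n_{IL})(\bs n_{IJ}\cdot\bs u_J)
(\bs n_{IL}\cdot\bs u_L)\Bigr],\\
h_{\rm B}={}&\frac18\sum_I\sum_{J,L\ne I}\frac{\nu_I\nu_J\nu_L}{\ell_{IJ}^2}
\Bigl\{(\bs n_{IL}\cdot\bs u_L)\,
\bs n_{IJ}\cdot(2\bs u_I+2\bs u_J-14\bs u_L)\notag\\
&\qquad+(\bs n_{IJ}\cdot\bs n_{IL})
\left[5u_L^2-(\bs n_{IL}\cdot\bs u_L)^2\right]\Bigr\},\\
h_{\rm T}={}&\frac W2\sum_{\rm perm}T_{IJ}^{ij}
\left(8u_I^iu_K^j-16u_K^iu_I^j+3u_I^iu_J^j+4u_K^iu_K^j+u_I^iu_I^j\right),\\
h_{\rm S}={}&-\frac34\sum_K\frac{\mu_K\phi_I\phi_J}{\ell_K}-\frac14\av{\phi^3}
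-\frac12\sum_K\frac{\mu_K^2}{\ell_K^3}
-\frac W{64}\sum_{\rm perm}\nu_I\,\tau(\ell_{IJ},\ell_{IK},\ell_{JK}).
\label{hS}
\end{align}
Here $L=J$ is allowed, and ``perm'' denotes the six orderings of $(I,J,K)$.
With $S=\ell_1+\ell_2+\ell_3$ and $\bs s_I=\bs n_{IJ}+\bs n_{IK}$, we have
defined
\begin{align}
T_{IJ}^{ij}={}&-\frac{s_I^is_J^j}{S^2}
-\frac{\delta^{ij}-n_{IJ}^in_{IJ}^j}{S\ell_{IJ}},\label{T}\\
\tau(\alpha,\beta,\gamma)={}&\frac1{\alpha^3\beta^3\gamma}
\bigl[18\alpha^2\beta^2-60\alpha^2\gamma^2-24\alpha^2\beta(\alpha+\gamma)
+60\alpha\beta\gamma^2\notag\\
&\qquad+56\alpha^3\gamma-72\alpha\gamma^3+35\gamma^4+6\alpha^4\bigr].
\end{align}

For rigid rotation, these terms simplify considerably.
In Appendix \ref{appA} we show that $Q=Q_1+\dots+Q_6$, where
\begin{align}
Q_1&=-\frac1{16}\av{q^3},\label{Q1}\\
Q_2&=\frac18\sum_K\mu_Kk_K,\qquad
k=\frac{g^2-14g\ell^2-7\ell^4+2d(g+5\ell^2)-3d^2}{\ell},\\
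Q_3&=-\frac14\sum_K\mu_K(\phi_I+\phi_J)j_K,\qquad j=\frac{g+9\ell^2+2d}{\ell},\\
Q_4&=\frac18\sum_K\mu_K\left[-\ell_K(5g_K+19d_K)
+(\ell_K^{-3}-1)\,\bs y_{IJ}\cdot(\bs Z_I-\bs Z_J)\right]
-\frac18\bs X\cdot\av{\bs Z},\label{Q4}\\
Q_5&=\frac{V-3W}4+4W\sum_K\frac{\ell_K^2}{\ell_I\ell_J}+h_{\rm T},\qquad
Q_6=h_{\rm S},\label{Q6}
\end{align}
and
\begin{equation}
\bs Z_I=\sum_{J\ne I}\nu_J\left[(\bs n_{IJ}\cdot\bs u_J)(4\bs u_I-14\bs u_J)
+(5q_J-d_{IJ})\bs n_{IJ}\right].
\end{equation}

By symmetry it suffices to treat $\ell_3$. We write $\nu=\nu_3$ and
$\mu=\mu_3$, denote $\partial/\partial\ell_3$ at $\bs X=0$ by a prime, and put
$D=\sum_K\xi_K\,\partial/\partial\ell_K$. By Eq. (\ref{f}), the
condition (\ref{step2}) at order $x^2$ is
\begin{equation}
3\eta_3=3\xi_3^2+D\Gamma+\frac1\mu\sum_{n=1}^6Q_n',
\label{etaeq}
\end{equation}
where the right-hand side is evaluated on the Newtonian solution.
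Its terms are computed in Appendix \ref{appB} and collected in
Table \ref{table}.

\begin{table}[h]
\caption{The terms of Eq. (\ref{etaeq}), multiplied by 128. Each entry is
the coefficient of the monomial at the top of its column. The term $Q_5'$
vanishes.}
\begin{center}
\begin{tabular}{l|rrrrrrrrr}
\hline
 & $1$ & $V$ & $V^2$ & $W$ & $\nu$ & $\nu V$ & $\nu W$ & $\nu^2$ & $\nu^2V$\\
\hline
$3\xi_3^2$ & $384$ & $-256$ & $128/3$ & $126$ & $192$ & $-190$ & $54$ & $438$ & $-150$\\
$D\Gamma$ & $-192$ & $-512$ & $192$ & $-1224$ & $-120$ & $272$ & $0$ & $-552$ & $96$\\
$Q_1'/\mu$ & $-48$ & $240$ & $-240$ & $144$ & $-96$ & $96$ & $0$ & $48$ & $0$\\
$Q_2'/\mu$ & $-336$ & $672$ & $48$ & $-93$ & $-192$ & $37$ & $-81$ & $-105$ & $-63$\\
$Q_3'/\mu$ & $0$ & $0$ & $0$ & $240$ & $-96$ & $-80$ & $0$ & $288$ & $0$\\
$Q_4'/\mu$ & $0$ & $0$ & $0$ & $-54$ & $98$ & $18$ & $0$ & $-294$ & $0$\\
$Q_6'/\mu$ & $96$ & $288$ & $0$ & $0$ & $-12$ & $0$ & $0$ & $360$ & $0$\\
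\hline
$3\eta_3$ & $-96$ & $432$ & $128/3$ & $-861$ & $-226$ & $153$ & $-27$ & $183$ & $-117$\\
\hline
\end{tabular}
\end{center}
\label{table}
\end{table}

Adding the rows, we obtain the 2PN correction to each side length,
\begin{equation}
\boxed{\;\eta_K=-\frac14+\frac{9V}8+\frac{V^2}9
-\frac{861W+(226-153V+27W)\nu_K-(183-117V)\nu_K^2}{384}\;}
\label{eta}
\end{equation}
The position of the triangle relative to the axis of rotation follows from
Eq. (\ref{Xeq}). As shown in Appendix \ref{appC},
\begin{equation}
\sum_I\nu_I\bs y_I=\frac78x^2\sum_I(\nu_I^2+W)\,\bs y_I+{\rm O}(x^3).
\label{center}
\end{equation}
Thus the axis first departs from the Newtonian center of mass at the 2PN
order. Equations (\ref{sides}), (\ref{xi}), (\ref{eta}) and (\ref{center})
determine the three orbits completely.

Let us examine the size of the triangle. The mean side length is
$a=(M/x)[1+\bar\xi x+\bar\eta x^2+{\rm O}(x^3)]$, where a bar denotes the
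arithmetic mean over $K$:
\begin{equation}
\bar\xi=-\frac{29-14V}{24},\qquad
\bar\eta=-\frac{331-966V-362V^2+2610W}{1152}.
\end{equation}
We have $V\le1/3$, and Schur's inequality gives $9W\ge4V-1$. Hence
\begin{equation}
-1152\,\bar\eta\ge41+194V-362V^2\ge41 .
\end{equation}
Both $\bar\xi$ and $\bar\eta$ are therefore negative. At fixed masses and
$\omega$, the 2PN term always adds to the contraction found in
Ref. \cite{YA}.

For comparison with that paper, we now take $a$ as the parameter and write
$r_{IJ}=a(1+\varepsilon_{IJ})$, so that
$\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{31}=0$.
With $\lambda=M/a$, we have
$x=\lambda[1+\bar\xi\lambda+(\bar\eta+\bar\xi^2)\lambda^2+{\rm O}(\lambda^3)]$.
This gives
\begin{align}
\varepsilon_{IJ}&=(\xi_K-\bar\xi)\lambda+(\eta_K-\bar\eta)\lambda^2
+{\rm O}(\lambda^3),\\
\omega&=\sqrt{\frac M{a^3}}\left[1-\frac{29-14V}{16}\lambda
+\frac{3543-2128V+1704V^2-5220W}{1536}\lambda^2+{\rm O}(\lambda^3)\right].
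\end{align}
The terms linear in $\lambda$ are those of Ref. \cite{YA}.

The shape is described by
\begin{equation}
\varepsilon_{12}-\varepsilon_{31}=(\nu_2-\nu_3)
\left[\frac{5-3\nu_1}8\lambda
+\frac{43-36V+27W+(183-117V)\nu_1}{384}\lambda^2+{\rm O}(\lambda^3)\right]
\label{shape}
\end{equation}
and its cyclic permutations. The factor $\nu_2-\nu_3$ multiplies the
remainder as well, because the left-hand side is analytic and vanishes for
$\nu_2=\nu_3$ by symmetry and uniqueness.
Since $V\le1/3$, both coefficients in the bracket are positive, so the 2PN
term always reinforces the 1PN distortion.
For all small $\lambda$, two sides are equal if and only if the opposite
masses are equal, and the longest side faces the lightest body.

The side lengths depend on the coordinates, whereas the energy $E$ and the
angular momentum, as functions of $\omega$, do not.
By Eq. (\ref{f}), the value of $f$ on the solution is
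$f_0+xP+x^2(Q+\frac32\sum_K\mu_K\xi_K^2)+{\rm O}(x^3)$, with all terms taken
at $\ell_K=1$. Using Eqs. (\ref{Pval})--(\ref{xi2}), we find that it equals
\begin{equation}
f_*=-\frac32V-\frac{e_1}8x-\frac{e_2}{48}x^2+{\rm O}(x^3),
\label{fstar}
\end{equation}
where
\begin{equation}
e_1=9V+V^2-18W,\qquad e_2=81V-57V^2+V^3-339W+18VW .
\end{equation}
We have $Mxf_*=E-\omega\mathcal J$, and stationarity implies
$d(Mxf_*)/d\omega=-\mathcal J$. Therefore
\begin{align}
E&=-\frac{Mx}2\left[V-\frac{e_1}{12}x-\frac{e_2}{24}x^2+{\rm O}(x^3)\right],
\label{E}\\
\mathcal J&=\frac{M^2}{\sqrt x}
\left[V+\frac{e_1}6x+\frac{e_2}{24}x^2+{\rm O}(x^3)\right].
\label{J}
\end{align}

In the restricted problem $\nu_3\to0$, we have $W=0$ and $V=\nu_1\nu_2$.
Then Eqs. (\ref{E}) and (\ref{J}), and $\eta_3=-1/4+9V/8+V^2/9$, reduce to the
known 2PN energy, angular momentum and ADM separation of a circular binary
\cite{BI}. The coefficients $\eta_1$ and $\eta_2$ give the 2PN positions of
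its points $L_4$ and $L_5$.

If also $\nu_2\to0$, the two light bodies follow the same circular geodesic
of a Schwarzschild spacetime. Their angular separation $\theta$ at equal
Schwarzschild time then has an invariant meaning. From
$2\sin(\theta/2)=\ell_1/\ell_3=1-\frac58x-\frac{283}{384}x^2+{\rm O}(x^3)$,
we obtain
\begin{equation}
\theta=\frac\pi3-\frac{5\sqrt3}{12}x-\frac{43\sqrt3}{96}x^2+{\rm O}(x^3).
\end{equation}
The ratio of the 2PN shift to the 1PN one is $43x/40$. It is negligible in
the Solar system, but it is about 11\% at an orbital radius of $10M$.

\section{Conclusion}

We have solved the 2PN equations of motion for a rigidly rotating triangle
of three arbitrary masses. The solution exists and is locally unique in a
range of $M\omega$ that does not depend on the mass ratios. Its side lengths,
center, energy and angular momentum have been obtained in closed form.
In ADM coordinates, the 2PN terms strengthen both the contraction and the
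distortion that appear at the 1PN order.

A triangle of unequal masses emits quadrupole radiation \cite{Asada}, so it
cannot remain in strict equilibrium at the 2.5PN order.
We have not addressed the 2PN correction to the stability condition of
Ref. \cite{YTA}, for which the present solution provides the background.

\appendix

\section{Reduction of the 2PN terms}
\label{appA}

From Eq. (\ref{PQ}),
\begin{equation}
\bs\delta_I=-\left(\frac{q_I}2+3\phi_I\right)\bs u_I+\bs A_I,\qquad
\bs A_I=\sum_{J\ne I}\frac{\nu_J}{2\ell_{IJ}}
\left[7\bs u_J+(\bs n_{IJ}\cdot\bs u_J)\bs n_{IJ}\right].
\end{equation}
Omitting the index $I$, we have
\begin{equation}
-\tfrac12\delta^2=-\tfrac18q^3
+\left[-\tfrac32q^2\phi+\tfrac12q\,\bs u\cdot\bs A\right]
+\left[-\tfrac92q\phi^2+3\phi\,\bs u\cdot\bs A-\tfrac12A^2\right],
\label{delta2}
\end{equation}
where $\bs u_I\cdot\bs A_I=\sum_{J\ne I}\nu_J(7g_{IJ}+d_{IJ})/(2\ell_{IJ})$.
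The first term combines with $\av{u^6}/16$ to give $Q_1$.

The first bracket combines with the first double sum in Eq. (\ref{h2}) to give
\begin{equation}
\frac1{16}\sum_I\sum_{J\ne I}\frac{\nu_I\nu_J}{\ell_{IJ}}
\left[-14q_I^2+28q_Ig_K-11q_Iq_J-2g_K^2+(14q_I-12g_K)d_K-3d_K^2\right].
\end{equation}
Adding the two orderings of each pair and using Eq. (\ref{ident}), we
obtain $Q_2$.

In the second bracket of Eq. (\ref{delta2}), the term $-A^2/2$ cancels the last two
terms of $h_{\rm A}$ and changes its coefficient 17 to $-32$.
Together, this bracket and $h_{\rm A}$ give
\begin{equation}
\frac18\sum_I\sum_{J,L\ne I}\frac{\nu_I\nu_J\nu_L}{\ell_{IJ}\ell_{IL}}
\left[-18q_I+14q_J+34g_{IJ}-4d_{IJ}-32\bs u_J\cdot\bs u_L\right].
\end{equation}
We insert $2\bs u_J\cdot\bs u_L=q_J+q_L-\ell_{JL}^2$ and use the symmetry
between $J$ and $L$. The bracket becomes
$-2(g_{IJ}+9\ell_{IJ}^2+2d_{IJ})+16\ell_{JL}^2$, which yields $Q_3$ and the
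second term of $Q_5$. The first term of $Q_5$ is the second double sum in
Eq. (\ref{h2}), since $|\bs u_I-\bs u_J|=\ell_{IJ}$.

Finally, $h_{\rm B}=\av{\bs N\cdot\bs Z}/8$, where
\begin{equation}
\bs N_I=\sum_{J\ne I}\frac{\nu_J\bs y_{IJ}}{\ell_{IJ}^3}
=\bs y_I-\bs X+\sum_{J\ne I}\nu_J(\ell_{IJ}^{-3}-1)\bs y_{IJ}.
\end{equation}
We have $\bs y_I\cdot\bs u_I=0$,
$\bs y_I\cdot\bs u_J=\ell_K\bs n_{IJ}\cdot\bs u_J$ and
$\bs y_I\cdot\bs n_{IJ}=(q_I-g_K)/\ell_K$. With Eq. (\ref{ident}), these give
$\av{\bs y\cdot\bs Z}=-\sum_K\mu_K\ell_K(5g_K+19d_K)$.
Hence $h_{\rm B}=Q_4$, and Eqs. (\ref{Q1})--(\ref{Q6}) are established.

The term $h_{\rm T}$ need not be differentiated explicitly.
Let us add a constant vector $\bs v$ to every $\bs u_I$. The part of the
change that is quadratic in $\bs v$ vanishes, because $8-16+3+4+1=0$.
Since $T_{IJ}^{ij}=T_{JI}^{ji}$, the linear part is
\begin{equation}
\frac{15W}2\sum_{\rm perm}T_{IJ}^{ij}(u_I^i-u_J^i)v^j .
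\end{equation}
The first term of Eq. (\ref{T}) drops out of this sum because
$\sum_I\bs s_I=0$, and the second because it is symmetric in $I$ and $J$.
Thus $h_{\rm T}$ is unchanged, and at $\bs w_I=0$ it is independent of $\bs X$.

It follows that, at fixed masses, $Q_5$ is a symmetric function of
$(\ell_1,\ell_2,\ell_3)$ which is homogeneous of degree zero.
At $\ell_K=1$ its three partial derivatives are equal, and their sum vanishes
by Euler's theorem. Therefore $Q_5'=0$.

To find the value of $h_{\rm T}$ at $\ell_K=1$, we may put the origin at the
centroid. Then $\bs s_I\cdot\bs u_I=0$ and
\begin{equation}
(\bs s_I\cdot\bs u_K)(\bs s_J\cdot\bs u_I)
=-(\bs s_I\cdot\bs u_K)(\bs s_J\cdot\bs u_K)=\tfrac34 .
\end{equation}
The components of $\bs u_I,\bs u_J,\bs u_K$ along
$\hat{\bs z}\times\bs n_{IJ}$ are $\frac12,-\frac12,0$.
Each ordering thus contributes $(12+3)/9+1/6=11/6$ to the sum, and
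$h_{\rm T}=11W/2$.

\section{Evaluation on the Newtonian solution}
\label{appB}

Each mass ratio satisfies
\begin{equation}
\nu_K^3=\nu_K^2-V\nu_K+W,\qquad \mu_K=V-\nu_K+\nu_K^2,\qquad \mu_K\nu_K=W .
\label{cubic}
\end{equation}
We also use $\sum_K\nu_K^2=1-2V$, $\sum_K\nu_K^3=1-3V+3W$ and
\begin{equation}
\av\phi=2V,\qquad\av{\phi^2}=V+3W,\qquad\av{\phi^3}=V-2V^2+5W .
\end{equation}
Equations (\ref{ident}) and (\ref{geom}), with $\Lambda'=1$, give
\begin{gather}
(\phi_1',\phi_2',\phi_3')=(-\nu_2,-\nu_1,0),\qquad q_I'=-2\phi_I'-2\mu,\notag\\
g_K'=\nu_K-2\mu-2\nu\delta_{K3},\qquad
d_K'=\nu_K^2\left(1-\tfrac32\delta_{K3}\right).
\end{gather}
Table \ref{table} follows from Eq. (\ref{xi}) and the expressions below,
after $\nu^3$, $\nu^4$ and $\mu$ are eliminated by Eq. (\ref{cubic}).

{\it The term $D\Gamma$.} Put $Y=\sum_K\mu_K\xi_K$ and
$\zeta=(1-2\nu)\xi_3+3\nu\bar\xi$. Then $D(\phi_1+\phi_2)=-\zeta$,
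$D(q_1+q_2)=2\zeta-4Y$, $D\av{q-\phi}=4Y$ and $D\Lambda=3\bar\xi$.
Equation (\ref{Gamma}) gives
\begin{equation}
D\Gamma=\tfrac12(3+6\nu+9\nu^2-V)\xi_3+5Y-\tfrac92\nu^2\bar\xi
-\tfrac32\nu\av\xi,
\end{equation}
where $Y=-V+\frac13V^2-\frac98W$ and
$\av\xi=-\frac{13}8+\frac{47}{24}V-\frac98W$.

{\it The term $Q_1$.} We find
\begin{align}
Q_1&=-\tfrac1{16}(V-5V^2+5V^3+5W-9VW),\\
Q_1'/\mu&=-\tfrac38\left(q_1^2+q_2^2-\av{q^2}\right)
=-\tfrac38(1-5V+5V^2-3W+2\nu-2\nu V-\nu^2).
\end{align}

{\it The term $Q_2$.} For the side $K$, the function $k(g,d,\ell)$ and its
partial derivatives are
\begin{align}
k&=-7+14V+V^2-(7+V)\nu_K+\tfrac14(31-6V)\nu_K^2+\tfrac34\nu_K^3
-\tfrac{27}{16}\nu_K^4,\notag\\
k_\ell&=-21+14V-V^2-(7-V)\nu_K+\tfrac14(29+6V)\nu_K^2-\tfrac34\nu_K^3
+\tfrac{27}{16}\nu_K^4,\notag\\
k_g&=-14-2V+\nu_K+\tfrac32\nu_K^2,\qquad k_d=10-2V+\nu_K-\tfrac92\nu_K^2 .
\end{align}
Hence
\begin{align}
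Q_2={}&\tfrac18(-7V+14V^2+V^3)-\tfrac1{128}W(227+15V+81W),\\
8Q_2'/\mu={}&\nu\sum_K(k_g+\nu_Kk_d)-2\sum_K\mu_Kk_g
+\left[k_\ell-2\nu k_g-\tfrac32\nu^2k_d\right]_{K=3}\notag\\
={}&-21+42V+3V^2-9W-\tfrac12(24-11V+27W)\nu\notag\\
&-\tfrac14(39-18V)\nu^2-\tfrac{21}4\nu^3+\tfrac{135}{16}\nu^4 .
\end{align}

{\it The term $Q_3$.} Here $\phi_I+\phi_J=1+\nu_K$, and its derivative is
$-\nu_K+(2\nu-1)\delta_{K3}$. Also
\begin{align}
j_K&=9-V+\tfrac12\nu_K+\tfrac32\nu_K^2,\notag\\
j_K'&=\nu_K+2\nu_K^2-2\mu+\left(9+V-\tfrac52\nu-\tfrac92\nu^2\right)\delta_{K3}.
\end{align}
Summing over the sides, we find
\begin{equation}
Q_3=\tfrac14(-9V+V^2-32W+6VW),\qquad
4Q_3'/\mu=6W-(3+V)\nu+\tfrac{15}2\nu^2+\tfrac32\nu^3 .
\end{equation}

{\it The term $Q_4$.} Equation (\ref{Q4}) gives
\begin{equation}
Q_4=\tfrac1{32}(20V^2-87W),\qquad
8Q_4'/\mu=15V-\tfrac{53}2\nu+\tfrac{57}4\nu^2-3\bs y_{12}\cdot(\bs Z_1-\bs Z_2).
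\end{equation}
With the bodies labeled counterclockwise, the products
$\bs n_{12}\cdot\bs u_1$, $\bs n_{12}\cdot\bs u_3$ and $\bs n_{13}\cdot\bs u_3$
equal $\sqrt3/2$ times $-\nu$, $1-\nu$ and $\nu_2$, respectively. Therefore
\begin{equation}
\bs y_{12}\cdot\bs Z_1=\nu_2\left(5q_2-\tfrac{33}4\nu^2\right)
+\nu\left[\tfrac32\nu_2(5\nu-7)+\tfrac52q_3-\tfrac38\nu_2^2\right].
\end{equation}
Adding the same expression with $1\leftrightarrow2$, we obtain
\begin{equation}
\bs y_{12}\cdot(\bs Z_1-\bs Z_2)
=5V-\tfrac18(87-6V)\nu+\tfrac{39}4\nu^2+\tfrac98\nu^3 .
\end{equation}

{\it The terms $Q_5$ and $Q_6$.} By Appendix \ref{appA}, $Q_5=(V+67W)/4$.
At $(1,1,1)$, the function $\tau$ has the value $-5$ and the gradient
$(-9,63,-39)$. The four terms of Eq. (\ref{hS}) then give, in order,
\begin{align}
Q_6&=-\tfrac34(V^2+W)-\tfrac14(V-2V^2+5W)-\tfrac12(V^2-2W)+\tfrac5{32}W,\\
Q_6'/\mu&=\tfrac34(3V+\nu)+\tfrac34(1-2V+2\nu-\nu^2)+\tfrac32\mu
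-\tfrac1{64}\nu\left[54(1-\nu)-78\nu\right].
\end{align}

The quantities needed for Eq. (\ref{fstar}) are now
\begin{align}
P&=-\tfrac18(9V+V^2-18W),\label{Pval}\\
Q&=\tfrac1{16}(-51V+35V^2-3V^3)+\tfrac1{128}W(397+249V-81W),\\
\sum_K\mu_K\xi_K^2&=V\left(1-\tfrac13V\right)^2
+\tfrac1{64}W(169-99V+27W).\label{xi2}
\end{align}

Euler's theorem provides a check on the table.
The functions $Q_1$, $Q_2$, $Q_3$, $Q_4$ and $Q_6$ are homogeneous in the side
lengths, of degrees $6$, $3$, $0$, $0$ and $-3$.
If $Q_n'/\mu=c_0+c_1\nu+c_2\nu^2$, then $c_0V+(3c_1+c_2)W$ must equal the
degree times $Q_n$. This holds for all five rows.

\section{Center of rotation}
\label{appC}

Since $\bs C=0$ at $\ell_K=1$, Eq. (\ref{Xeq}) gives
$\bs X=x^2(D\bs C+\nabla Q)+{\rm O}(x^3)$, where the coefficient is evaluated
on the Newtonian solution. There we define
\begin{equation}
\bs b=\sum_I\nu_I^2\bs y_I,\qquad \bs c=\frac13\sum_I\bs y_I,\qquad
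\bs\rho_I=\bs y_I-\bs c .
\end{equation}
Then $\bs a_K=-\frac32\bs\rho_K$, $\nabla q_I=2\bs y_I$,
$\nabla g_K=2\bs c-\bs\rho_K$ and $\nabla d_K=-3\nu_K\bs\rho_K$. Moreover,
\begin{gather}
\sum_K\bs\rho_K=0,\qquad \sum_K\nu_K\bs\rho_K=-\bs c,\notag\\
\sum_K\nu_K^2\bs\rho_K=\bs b-(1-2V)\bs c,\qquad
\sum_K\mu_K\bs\rho_K=\bs b+2V\bs c .
\end{gather}
We have $D(\phi_I-q_I)=2Y-3\sum_{J\ne I}\nu_J\xi_{IJ}$. Since $\av{\bs y}=0$
throughout the variation, Eq. (\ref{C}) gives
\begin{align}
D\bs C&=-\tfrac32\sum_K\mu_K\xi_K(2\bs c-\bs\rho_K)
+\tfrac92W\sum_K\xi_K\bs\rho_K\notag\\
&=\left(-\tfrac32+\tfrac12V-\tfrac{27}{16}W\right)\bs b
+\tfrac{27}8(2-V)W\bs c .
\end{align}
The gradients of the $Q_n$ are
\begin{align}
\nabla Q_1&=-\tfrac38\av{q^2\bs y}=\tfrac38(1-2V)\bs b-\tfrac98W\bs c,\\
\nabla Q_2&=\tfrac18\sum_K\mu_K(k_g\nabla g_K+k_d\nabla d_K)
=\left(\tfrac74+\tfrac14V+\tfrac{27}{16}W\right)\bs b+\tfrac{27}8VW\bs c,\\
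\nabla Q_3&=-\tfrac14\sum_K\mu_K(1+\nu_K)\nabla(g_K+2d_K)
=\tfrac14\bs b-3W\bs c,\\
\nabla Q_4&=\tfrac18\left(5\bs b-\av{\bs Z}\right),\qquad
\nabla Q_5=\nabla Q_6=0 .
\end{align}
Grouping the terms of $\av{\bs Z}$ by pairs, we find
\begin{equation}
\av{\bs Z}=\sum_K\mu_K\left[-18\nu_K\bs a_K+5(\nu_I-\nu_J)\bs y_{IJ}\right]
=5\bs b,
\end{equation}
so that $\nabla Q_4=0$. The total is
$D\bs C+\nabla Q=\frac78(\bs b+3W\bs c)$, which proves Eq. (\ref{center}).

\end{document}
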